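\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}}
\newcommand{\Pol}{\mathbb P}
\newcommand{\Ex}{\mathbb E}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathrm M}
\newcommand{\uto}{\rightrightarrows}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Relative asymptotics for discrete Sobolev inner products of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthogonal polynomials, Sobolev inner product, relative asymptotics, zeros}
\subjclass[2020]{42C05}

\begin{abstract}
We prove the conjecture of L\'opez, Marcell\'an and Van Assche that their relative asymptotic formula for discrete Sobolev orthogonal polynomials holds for arbitrary mass matrices, with the ranks as exponents. We find the scaling limit of the zeros attracted by the mass points, and we extend the formula to coupled mass points and to mass points on the support. For an arbitrary positive measure with compact support in the plane and mass points outside its convex hull, we show that the Sobolev polynomials are asymptotic to those of a polynomial modification of the measure, with the sharp error $O(1/n)$.
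\end{abstract}

\maketitle

\section{Introduction}

Inner products containing derivatives at finitely many points appear in the spectral theory of differential operators and in Pad\'e approximation; see \cite{MX} for a survey. A basic problem is to compare their orthogonal polynomials with those of the underlying measure.

Let $\mu$ be a measure with compact support $S_\mu$, let $c_1,\dots,c_m$ be distinct complex numbers, and let $\Gamma_j=(\gamma^j_{i,k})_{i,k=0}^N$ be complex matrices. Consider
\begin{equation}\label{ip}
\langle h,g\rangle=\int hg\,d\mu+\sum_{j=1}^m\sum_{i,k=0}^N\gamma^j_{i,k}\,h^{(i)}(c_j)\,g^{(k)}(c_j).
\end{equation}
We write $\Pol_n$ for the polynomials of degree at most $n$, and $S_n$ for the monic polynomial of least degree with $\langle p,S_n\rangle=0$ for all $p\in\Pol_{n-1}$. The monic orthogonal polynomials of $\mu$ are called $L_n$. A positive measure on the real line belongs to the Nevai class $\M(0,1)$ if its recurrence coefficients satisfy $a_n\to1/2$ and $b_n\to0$. Its support then consists of $[-1,1]$ and at most countably many isolated mass points \cite{N}. Put $\varphi(z)=z+\sqrt{z^2-1}$, with the branch for which $|\varphi|>1$ off $[-1,1]$, and
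\[
R(z,c)=\frac{(\varphi(z)-\varphi(c))^2}{2\varphi(z)(z-c)}=\frac{\varphi(z)-\varphi(c)}{\varphi(z)-1/\varphi(c)} .
\]
As in \cite{LMV}, ``$f_n\uto f$, $K\subset D$'' means uniform convergence on the compact subsets of $D$. We are concerned with the formula
\begin{equation}\label{main}
\frac{S_n^{(\nu)}(z)}{L_n^{(\nu)}(z)}\uto\prod_{j=1}^mR(z,c_j)^{I_j},\qquad K\subset\Cb\setminus S_\mu,\quad \nu=0,1,\dots
\end{equation}

Formulas of this kind were found by Gonchar \cite{G} for Pad\'e denominators, by Nevai \cite{N} for an added point mass, and by Marcell\'an and Van Assche \cite{MV} for the discrete part $Mh'(c)g'(c)$. L\'opez, Marcell\'an and Van Assche \cite[Theorem 4]{LMV} proved \eqref{main} for a class $\M_\C(0,1)\supset\M(0,1)$ of complex measures, for $c_j\notin S_\mu$, and for \emph{regular} inner products. Regularity means that each $\Gamma_j$ becomes an invertible square matrix, of size $I_j$, when its zero rows and columns are removed. In their final remark they conjectured that \eqref{main} is true without regularity, with $I_j=\rank\Gamma_j$. Later work treats positive semidefinite matrices of order two at one real point \cite{AMRR}, diagonal matrices \cite{RMS,DPP}, and analogues on the unit circle and on Jordan curves and arcs \cite{LM,BFM}. To our knowledge the conjecture has remained open.

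We prove it in Theorem \ref{t2}. We also show that the zeros of $S_n$ attracted by $c_j$ are
\[
c_j+\frac{\sqrt{c_j^2-1}}{n}\,(t_r+o(1)),\qquad r=1,\dots,I_j,
\]
where the $t_r$ are the zeros of an explicit polynomial that does not depend on $\mu$. Both statements are cases of Theorem \ref{t1}, in which the discrete part may couple different points.

We then examine the other two hypotheses of \cite{LMV}. For $\mu\in\M(0,1)$, Theorem \ref{t3} allows the $c_j$ to lie anywhere in the plane. Points of $[-1,1]$ contribute nothing to the limit, under a condition that holds for all diagonal matrices, all Hermitian matrices and the matrices of Pad\'e approximation. An example shows that the condition cannot be omitted.

Finally, the Nevai class can be dispensed with. Let $\mu$ be \emph{any} positive measure with infinite compact support in $\mathbb R$, and let the $c_j$ be real and outside the convex hull $\Co(S_\mu)$. Put $I_j=\rank\Gamma_j$, $I=\sum I_j$ and $\omega(z)=\prod(z-c_j)^{I_j}$. If $Q_n$ are the monic orthogonal polynomials of $|\omega|^2d\mu$, then
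\[
\frac{S_n(z)}{Q_{n-I}(z)}=\omega(z)+O(1/n)
\]
locally uniformly in $\C\setminus\Co(S_\mu)$, and the error term is sharp. Theorem \ref{t4} proves this for measures and points in the complex plane, and it also admits points in gaps of the support.

Section 2 contains the lemmas. The central one is Lemma \ref{l1}: when applied to $L_nf$, every $I$-dimensional space of combinations of derivatives at $c$ acts asymptotically like $f(c),\dots,f^{(I-1)}(c)$. Section 3 deals with the Nevai class and its complex extension, and Section 4 with arbitrary positive measures.

\section{Auxiliary results}

The letters $C>0$ and $q\in(0,1)$ denote constants independent of $n$, not always the same. We put $g^{[k]}=g^{(k)}/k!$ and $(x)_k=x(x-1)\cdots(x-k+1)$. Let $\J(c)$ be the span of the functionals $g\mapsto g^{(k)}(c)$, $0\le k\le N$, and fix a norm $|\cdot|$ on $\J=\bigoplus_j\J(c_j)$. The \emph{order} of a nonzero $v\in\J(c)$ is that of the highest derivative in it.

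Let $V\subset\J(c)$ be a subspace of dimension $I$. Its nonzero elements have exactly $I$ different orders $d_1<\dots<d_I$, and $V$ has a basis of the form $v_r(g)=g^{[d_r]}(c)+{}$terms of lower order. Define
\begin{equation}\label{PV}
\lambda(V)=\sum_{r=1}^I(d_r-r+1),\qquad P_V(t)=e^{-t}\sum_{k=0}^\infty(k-d_1)\cdots(k-d_I)\frac{t^k}{k!}.
\end{equation}
If $\prod_r(x-d_r)=\sum_s\alpha_s(x)_s$, then $P_V(t)=\sum_s\alpha_st^s$. Hence $P_V(t)=t^I-\lambda(V)t^{I-1}+\cdots$ is a polynomial. Its multiplicity at $t=0$ is the least non-negative integer missing from $\{d_1,\dots,d_I\}$.

Suppose that the functions $\psi_n$ are holomorphic and zero-free in a fixed disk centered at $c$, and that $|\psi_n'/\psi_n|\le Cn$ there. Put $\theta_n=\psi_n'(c)/\psi_n(c)$. The quotient $\psi_n^{(s)}/\psi_n$ equals $(\psi_n'/\psi_n)^s$ plus a polynomial of degree less than $s$ in $\psi_n'/\psi_n$ and its derivatives. So Cauchy's estimates give
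\begin{equation}\label{der}
\psi_n^{(s)}(c)/\psi_n(c)=\theta_n^s+O(n^{s-1}).
\end{equation}
By Leibniz' rule, for $f$ holomorphic at $c$,
\begin{equation}\label{leib}
v_r(\psi_nf)=\psi_n(c)\sum_{i=0}^{d_r}\Big(\frac{\theta_n^{d_r-i}}{(d_r-i)!}+O(n^{d_r-i-1})\Big)f^{[i]}(c).
\end{equation}
The error terms do not depend on $f$, and their bounds depend only on $C$, the disk and $v_r$. If in addition $|\theta_n|\ge n/C$ for large $n$, we call $\{\psi_n\}$ \emph{admissible} at $c$.

\begin{lemma}\label{l1}
Let $\{\psi_n\}$ be admissible at $c$. For large $n$ the space $V$ has a basis $v_{n,0},\dots,v_{n,I-1}$ such that $|v_{n,s}|=O(n^I/|\psi_n(c)|)$ and
\begin{equation}\label{basis}
v_{n,s}(\psi_nf)=f^{[s]}(c)+\sum_{i=I}^{N+1}\big(A_{s,i}+O(1/n)\big)\theta_n^{s-i}f^{[i]}(c).
\end{equation}
Here the $A_{s,i}$ are constants, and $P_V(t)=t^I-\sum_{s<I}A_{s,I}t^s$.
\end{lemma}

\begin{proof}
Put $\tilde v_r=d_r!\,v_r/(\theta_n^{d_r}\psi_n(c))$. Since $(d_r)_i=0$ for $i>d_r$, formula \eqref{leib} reads
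\[
\tilde v_r(\psi_nf)=\sum_{i=0}^{N+1}\big((d_r)_i+O(1/n)\big)\theta_n^{-i}f^{[i]}(c),\qquad r=1,\dots,I.
\]
The brackets with $i<I$ form a square matrix. It tends to $((d_r)_i)$, whose determinant is the Vandermonde determinant of $d_1,\dots,d_I$, so it has a bounded inverse for large $n$. Multiply the system by this inverse, and then multiply row $s$ by $\theta_n^s$. This gives \eqref{basis} and the bound for $|v_{n,s}|$, with $A_{s,i}$ determined by $(d_r)_i=\sum_{s<I}(d_r)_sA_{s,i}$. For $i=I$ these equations say that $(x)_I-\sum_sA_{s,I}(x)_s=\prod_r(x-d_r)$.
\end{proof}

\begin{lemma}\label{l2}
Let $\{\psi_n\}$ be admissible at $c$. Let $F_n$ be holomorphic functions converging uniformly near $c$ to a function $F$ with a zero of multiplicity exactly $I=\dim V\ge1$ at $c$. Suppose that $v(\psi_nF_n)=O(q^n)\psi_n(c)$ for every $v\in V$. Then
\begin{equation}\label{scal}
\theta_n^IF_n(c+t/\theta_n)\uto F^{[I]}(c)P_V(t),\qquad K\subset\C.
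\end{equation}
The $I$ zeros of $F_n$ that tend to $c$ can be numbered so that $\theta_n(z_{n,r}-c)\to t_r$, where $t_1,\dots,t_I$ are the zeros of $P_V$. If $t_r=0$, then $z_{n,r}\to c$ geometrically.
\end{lemma}

\begin{proof}
Taking $f=F_n$ in \eqref{basis}, we get $\theta_n^{I-s}F_n^{[s]}(c)\to-A_{s,I}F^{[I]}(c)$ for $s<I$. The terms of degree greater than $I$ in the Taylor series of the left side of \eqref{scal} add up to $O(1/n)$. This proves \eqref{scal}, and Hurwitz' theorem gives the limits of the zeros.

Let $\kappa\ge1$ be the multiplicity of $P_V$ at $0$. Then $V$ contains elements of orders $0,\dots,\kappa-1$, and therefore all functionals of order less than $\kappa$. By the hypothesis and \eqref{der}, the first $\kappa$ Taylor coefficients of the left side of \eqref{scal} are $O(q^n)$. The next one has a nonzero limit. If $q<q_1^\kappa<1$, Rouch\'e's theorem places $\kappa$ zeros in $|t|<q_1^n$ for large $n$.
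\end{proof}

In Section 3 only the following property of a complex measure will be needed.

\begin{definition}
A complex measure $\mu$ with compact support $S_\mu\supset[-1,1]$ belongs to $\mathcal R$ if the following holds. For $n\ge n_0$ there are polynomials $l_n=\tau_nL_n$ of degree $n$ that are orthogonal to $\Pol_{n-1}$ and satisfy $\int l_n^2\,d\mu=1$. On each compact set $K\subset\Cb\setminus S_\mu$ they have no zeros for large $n$, and $l_{n-1}/l_n\to1/\varphi$ uniformly.
\end{definition}

We have $\M(0,1)\subset\M_\C(0,1)\subset\mathcal R$. Indeed, for $\mu\in\M_\C(0,1)$ and $k=0,1$, formulas (3.33) and (2.13) of \cite{LMV} give
\[
l_{n-k}(z)\int\frac{l_n(x)}{z-x}\,d\mu(x)=\int\frac{l_{n-k}(x)l_n(x)}{z-x}\,d\mu(x)\uto\frac{\varphi(z)^{-k}}{\sqrt{z^2-1}},\quad K\subset\Cb\setminus S_\mu .
\]
After multiplication by $z$, the limit for $k=0$ has no zeros, and we may divide one relation by the other.

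Let $\mu\in\mathcal R$. If $p\in\Pol_{n_0-1}$ is orthogonal to $\Pol_{n_0-1}$, then it is orthogonal to all polynomials. This forces $p=0$, since otherwise $\int p\,x^{n_0-\deg p}l_{n_0}\,d\mu\neq0$. Hence we can choose a basis $l_0,\dots,l_{n_0-1}$ of $\Pol_{n_0-1}$ so that $\int l_il_k\,d\mu=\delta_{i,k}$ for all $i,k\ge0$. We set $l_k=0$ for $k<0$. For positive $\mu$ the $l_k$ are the usual real orthonormal polynomials.

\begin{lemma}\label{l3}
Let $\mu\in\mathcal R$. Then $(l_{n-k}/l_n)_{k\ge0}\to(\varphi^{-k})_{k\ge0}$ in $\ell^2$, uniformly on compact subsets of $\Cb\setminus S_\mu$. Moreover,
\begin{equation}\label{root}
|l_n|^{1/n}\uto|\varphi|,\qquad \frac{l_n'(z)}{n\,l_n(z)}\uto\frac1{\sqrt{z^2-1}},\qquad K\subset\C\setminus S_\mu .
\end{equation}
In particular $\{l_n\}$ is admissible at each point of $\C\setminus S_\mu$.
\end{lemma}

\begin{proof}
On a given compact set we have $|l_{n-1}/l_n|\le q$ for $n>n_1$, and the quotients $l_i/l_{n_1}$ with $i<n_1$ are bounded. Hence $|l_{n-k}/l_n|\le Cq^k$ for $n\ge n_1$, and the first claim follows by dominated convergence. For \eqref{root}, take the Ces\`aro means of $\log|l_n/l_{n-1}|$ and of the logarithmic derivatives of $l_n/l_{n-1}$.
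\end{proof}

Let $\J_0$ be the sum of those $\J(c_j)$ for which $c_j\in[-1,1]$. Part (a) of the next lemma extends to derivatives the relation $l_n(c)^2/\sum_{k<n}l_k(c)^2\to0$ of Nevai \cite{N}. Passing to a limiting recurrence is a familiar device in this context; compare \cite{BLS}.

\begin{lemma}\label{l4}
Let $\mu\in\M(0,1)$.

{\rm(a)} Suppose that $v_n\in\J_0$ and that $\sum_{k\ge1}|v_n(l_{n-k})|^2\le1$ for all $n$, or that $\sum_{k\ge1}|v_n(l_{n+k})|^2\le1$ for all $n$. Then $v_n(l_{n+k})\to0$ for every fixed $k\in\mathbb Z$.

{\rm(b)} If $\mu$ has no mass at the points $c_j\in[-1,1]$, then $\sum_{k<n}|v(l_k)|^2\to\infty$ uniformly for $v\in\J_0$, $|v|=1$.
\end{lemma}

\begin{proof}
Let $\Pi(x)=\prod_{c_j\in[-1,1]}(x-c_j)^{N+1}$ and $d=\deg\Pi$. Every $v\in\J_0$ vanishes on the multiples of $\Pi$.

(a) The recurrence relation gives $\Pi l_n=\sum_{|i|\le d}\pi_{n,i}l_{n+i}$ with $\pi_{n,i}\to\pi_i$, where $\sum\pi_iw^i=\Pi((w+w^{-1})/2)$. Thus $x_k^n=v_n(l_{n+k})$ satisfies $\sum_i\pi_{n+k,i}x^n_{k+i}=0$. Since $\pi_{\pm d}\ne0$, the bound on a half-line implies that $x_k^n$ is bounded in $n$ for each $k\in\mathbb Z$. Any coordinatewise limit $(x_k)$ along a subsequence solves $\sum_i\pi_ix_{k+i}=0$ on $\mathbb Z$ and tends to zero in one direction. All characteristic roots of this equation lie on the unit circle, so $(x_k)=0$.

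(b) Otherwise, by monotonicity and compactness, some $v\ne0$ has $\sum_k|v(l_k)|^2<\infty$. Then $v(p)=\int pf\,d\mu$ for some $f\in L^2(\mu)$, and $\int p\,\Pi f\,d\mu=0$ for all polynomials $p$. Hence $\Pi f=0$ almost everywhere. So $f=0$ and $v=0$, a contradiction.
\end{proof}

\begin{lemma}\label{l5}
If $\mu\in\M(0,1)$ and $w=\mu(\{c\})>0$, then $\mu-w\delta_c\in\M(0,1)$.
\end{lemma}

\begin{proof}
Parseval's identity for the indicator function of $\{c\}$ gives $\sum_kl_k(c)^2=1/w$. Put $T_n=\sum_{k\ge n}l_k(c)^2>0$. The polynomial
\[
L_n^*=L_n+\frac{L_n(c)}{T_n}\sum_{k<n}l_k(c)l_k
\]
satisfies $wL_n^*(c)=L_n(c)/T_n$. It follows that $L_n^*$ is the monic orthogonal polynomial for $\mu-w\delta_c$, and that its squared norm is $\tau_n^{-2}T_{n+1}/T_n$. The coefficient of $z^{n-1}$ in $L_n^*-L_n$ is $a_nl_n(c)l_{n-1}(c)/T_n$.

The recurrence coefficients are given by quotients of consecutive norms and by differences of consecutive subleading coefficients. So it suffices to show that $T_{n+1}/T_n$ has a positive limit and that $l_n(c)l_{n-1}(c)/T_n$ converges. If $c\in[-1,1]$, apply Lemma \ref{l4}(a) to $v_n(g)=g(c)/\sqrt{T_n}$; the limits are $1$ and $0$. If $c\notin[-1,1]$, Poincar\'e's theorem on difference equations shows that the square summable solution $l_n(c)$ satisfies $l_{n+1}(c)/l_n(c)\to1/\varphi(c)$. The limits are then $\varphi(c)^{-2}$ and $\varphi(c)-1/\varphi(c)$.
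\end{proof}

\section{Relative asymptotics for non-regular inner products}

We consider the more general inner product
\begin{equation}\label{gen}
\langle h,g\rangle=\int hg\,d\mu+B(h,g),\qquad B(h,g)=\sum_{r=1}^Iu_r(h)v_r(g),
\end{equation}
where $u_1,\dots,u_I$ and $v_1,\dots,v_I$ are bases of two subspaces $U,V\subset\J$. Every bilinear form in the values $h^{(i)}(c_j)$ and $g^{(k)}(c_{j'})$ can be written in this way.

Let $E=\{j:c_j\notin[-1,1]\}$. The \emph{level} of $c_j$ is $\rho_j=|\varphi(c_j)|$ for $j\in E$, and $\rho_j=1$ otherwise. Each $v\in\J$ is the sum of its components at the different levels. Let $\hat V_\rho$ be the space of components at level $\rho$ of those $v\in V$ that have no component at a higher level. Put $\hat V=\bigoplus_\rho\hat V_\rho$ and $V_0=\hat V_1=V\cap\J_0$. By lifting a basis of each $\hat V_\rho$ we obtain an isomorphism $\iota:\hat V\to V$ such that, for $v\in\hat V_\rho$, the functional $\iota v-v$ involves only levels below $\rho$.

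\begin{definition}
The space $V$ is \emph{separated} if $\hat V=V_0\oplus\bigoplus_{j\in E}V_j$ with $V_j\subset\J(c_j)$.
\end{definition}

The same notation is used for $U$. Every subspace is separated when the numbers $|\varphi(c_j)|$, $j\in E$, are distinct. For \eqref{ip} both spaces are separated wherever the points lie. In that case $U_j$ and $V_j$ are the column space and the row space of $\Gamma_j$; thus $V_j$ is spanned by the functionals $g\mapsto\sum_k\gamma^j_{i,k}g^{(k)}(c_j)$. A bar over a functional denotes conjugation of its coefficients.

\begin{theorem}\label{t1}
Let $\mu\in\mathcal R$, let $c_j\notin S_\mu$ for $j\in E$, and let $U$ and $V$ be separated. If some of the $c_j$ lie in $[-1,1]$, assume also that $\mu\in\M(0,1)$, that $\mu$ has no mass at these points, and that $U_0=\overline{V_0}$. Then $\deg S_n=n$ for large $n$, and for each $\nu\ge0$
\begin{equation}\label{genas}
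\frac{S_n^{(\nu)}(z)}{L_n^{(\nu)}(z)}\uto\prod_{j\in E}\frac{(\varphi(z)-\varphi(c_j))^{\dim V_j}}{(\varphi(z)-1/\varphi(c_j))^{\dim U_j}},\qquad K\subset\Cb\setminus S_\mu .
\end{equation}
Each $c_j$ with $j\in E$ attracts exactly $\dim V_j$ zeros of $S_n$, and the other zeros accumulate on $S_\mu$. The zeros attracted by $c_j$ can be numbered so that
\begin{equation}\label{zeros}
n(z_{n,r}-c_j)\to t_r\sqrt{c_j^2-1},
\end{equation}
where the $t_r$ are the zeros of $P_{V_j}$. Those with $t_r=0$ tend to $c_j$ geometrically.
\end{theorem}

\begin{proof}
We begin with the usual reduction to a linear system of fixed size. Define a bilinear pairing on $U\times V$ by $[u_r,v_s]=\delta_{r,s}$. For a polynomial $g$, the functional $u=B(\cdot,g)$ is the only element of $U$ with $[u,v]=v(g)$ for all $v\in V$. For $v\in\J$ put $X_nv=(v(l_{n-k}))_{k\ge1}\in\ell^2$, and write $x\cdot y=\sum_{k\ge1}x_ky_k$.

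Let $n\ge n_0$, $\epsilon\in\{0,1\}$ and $g=\epsilon l_n-\sum_{k=1}^ny_kl_{n-k}$. Then $\langle l_{n-k},g\rangle=-y_k+B(l_{n-k},g)$. Hence $g$ is orthogonal to $\Pol_{n-1}$ if and only if $y=X_nu$ for some $u\in U$ satisfying
\begin{equation}\label{sys}
[u,v]+X_nu\cdot X_nv=\epsilon\,v(l_n),\qquad v\in V.
\end{equation}
If this square system is nonsingular, the case $\epsilon=0$ shows that $\deg S_n=n$, and the case $\epsilon=1$ gives $g=\tau_nS_n$.

Next we choose bases, depending on $n$, in which \eqref{sys} has a limit. For $j\in E$, apply Lemma \ref{l1} to $V_j$ with $\psi_n=l_n$, and call the resulting basis $v_{n,j,s}$. These functionals tend to zero, since $|l_n(c_j)|$ grows geometrically. Taking $f=l_{n-k}/l_n$ in \eqref{basis} and using Lemma \ref{l3} with Cauchy's formula, we find
\begin{equation}\label{lim}
\big(v_{n,j,s}(l_{n-k})\big)_{k\ge0}\to\big((\varphi^{-k})^{[s]}(c_j)\big)_{k\ge0}\quad\text{in }\ell^2 .
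\end{equation}

For every $j$, every $i\le N$ and every $\eta>0$ we have $l_n^{(i)}(c_j)=O((\rho_j+\eta)^n)$. This follows from \eqref{root} and Cauchy's formula, on a small circle if $j\in E$, and otherwise on a thin ellipse $|\varphi|=\text{const}$ that avoids $S_\mu$. Since $|l_n(c_j)|^{1/n}\to\rho_j$ for $j\in E$, we get
\begin{equation}\label{low}
\Big(\sum_{k=0}^n|(\iota v-v)(l_k)|^2\Big)^{1/2}\le Cq^n|l_n(c_j)|\,|v|,\qquad v\in V_j .
\end{equation}
By the bound on $|v_{n,j,s}|$ in Lemma \ref{l1}, the functionals $\iota v_{n,j,s}\in V$ also tend to zero and satisfy \eqref{lim}. We treat the spaces $U_j$, $j\in E$, in the same way.

By Lemma \ref{l4}(b), for large $n$ the space $V_0$ has a basis $v_{n,0,s}$ for which the vectors $X_nv_{n,0,s}$ are orthonormal in $\ell^2$, and this basis tends to zero. By Lemma \ref{l4}(a), $v_{n,0,s}(l_n)\to0$ and $X_nv_{n,0,s}\to0$ weakly. In $U_0$ we take the conjugate basis. As the $l_k$ are real in this case, $X_n\overline{v_{n,0,s}}\cdot X_nv_{n,0,s'}=\delta_{s,s'}$.

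Write \eqref{sys} in these bases of $U$ and $V$. The contribution of $[u,v]$ tends to zero, because all the basis elements do. The entries pairing $U_0$ or $V_0$ with an index $j\in E$ tend to zero, being products of a weakly null sequence with a strongly convergent one. The block of $U_0\times V_0$ tends to the identity, and its right-hand side tends to zero.

Put $e_{j,s}=((\varphi^{-k})^{[s]}(c_j))_{k\ge1}$. The limit of the remaining block is the following system for $y\in\operatorname{span}\{e_{j,s}:j\in E,\ s<\dim U_j\}$:
\begin{equation}\label{limsys}
y\cdot e_{j,s}=\epsilon\,\delta_{s,0},\qquad j\in E,\quad s<\dim V_j .
\end{equation}
As in \cite{G,LMV}, we identify the solution by its zeros. Let $w_j=\varphi(c_j)$ and $G(w)=\epsilon-\sum_{k\ge1}y_kw^{-k}$. Differentiate $\sum_{k\ge1}\varphi(x)^{-k}w^{-k}=1/(\varphi(x)w-1)$ at $x=c_j$, and recall that $\varphi'\ne0$. We see that the generating function of $e_{j,s}$ is rational, vanishes at infinity, and has a single pole, at $1/w_j$, of order exactly $s+1$. So the $e_{j,s}$ are linearly independent, and $G$ ranges over the rational functions with $G(\infty)=\epsilon$ and denominator $\prod(w-1/w_j)^{\dim U_j}$.

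Equations \eqref{limsys} say that $G\circ\varphi$ vanishes to order $\dim V_j$ at $c_j$, that is, $G$ does so at $w_j$. Since $\sum_{j\in E}\dim U_j=\sum_{j\in E}\dim V_j$, the only solution is
\[
G(w)=\epsilon\prod_{j\in E}\frac{(w-w_j)^{\dim V_j}}{(w-1/w_j)^{\dim U_j}} .
\]

Thus the limit system is nonsingular, and so is \eqref{sys} for large $n$. Let $\epsilon=1$, and let $u^{(n)}$ be the solution of \eqref{sys}. Its coordinates converge, and those belonging to $U_0$ tend to zero. Therefore $u^{(n)}\to0$ and $X_nu^{(n)}\to y$ in $\ell^2$. By Lemma \ref{l3},
\[
F_n:=\frac{S_n}{L_n}=1-\sum_{k\ge1}(X_nu^{(n)})_k\frac{l_{n-k}}{l_n}\uto G\circ\varphi,\qquad K\subset\Cb\setminus S_\mu .
\]
This is \eqref{genas} for $\nu=0$.

By \eqref{der} and \eqref{root}, $L_n^{(s)}/L_n^{(\nu)}\to0$ locally uniformly in $\C\setminus S_\mu$ when $s<\nu$. Leibniz' rule applied to $S_n=F_nL_n$ then gives \eqref{genas} on compact subsets of $\C\setminus S_\mu$. The zeros of $L_n^{(\nu)}$ stay bounded, by the Gauss--Lucas theorem, so the maximum principle extends the convergence to infinity. Hurwitz' theorem gives the number of zeros near each $c_j$ and the accumulation of the others on $S_\mu$.

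Finally, for $v\in V_j$ with $j\in E$,
\[
v(l_nF_n)=[u^{(n)},\iota v]-(\iota v-v)(\tau_nS_n).
\]
The first term is bounded. The coefficients of $\tau_nS_n$ in the basis $\{l_k\}$ are bounded in $\ell^2$, so \eqref{low} applies to the second. Hence $v(l_nF_n)=O(q^n)l_n(c_j)$. Lemma \ref{l2} and \eqref{root} yield \eqref{zeros} and the last assertion.
\end{proof}

For the inner product \eqref{ip} we have $\dim U_j=\dim V_j=\rank\Gamma_j$. This settles the conjecture.

\begin{theorem}\label{t2}
Let $\mu\in\mathcal R$; in particular $\mu$ may be any measure in $\M_\C(0,1)$. Let $c_1,\dots,c_m\in\C\setminus S_\mu$, and let $\Gamma_1,\dots,\Gamma_m$ be arbitrary complex matrices. Then $\deg S_n=n$ for large $n$, and \eqref{main} holds with $I_j=\rank\Gamma_j$. The point $c_j$ attracts exactly $I_j$ zeros of $S_n$. They satisfy \eqref{zeros}, with $V_j$ the row space of $\Gamma_j$.
\end{theorem}

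\noindent\textbf{Remark 1.} All the zeros attracted by $c_j$ converge geometrically if and only if the orders in $V_j$ are $0,1,\dots,I_j-1$. The final remark of \cite{LMV} asserts geometric convergence for every regular inner product, and it needs this restriction. For the regular discrete part $h'(c)g'(c)$ we have $P_V(t)=t-1$, so the zero is $c+(1+o(1))\sqrt{c^2-1}/n$.

\medskip
We now let the points lie on the support. Denote by $\tilde\Gamma_j$ the matrix obtained from $\Gamma_j$ by adding $\mu(\{c_j\})$ to the entry $\gamma^j_{0,0}$.

\begin{theorem}\label{t3}
Let $\mu\in\M(0,1)$, and let the points $c_j$ in \eqref{ip} be anywhere in $\C$. For each $c_j\in[-1,1]$, assume that $\tilde\Gamma_j$ and its conjugate transpose have the same range. Then $\deg S_n=n$ for large $n$, and for each $\nu\ge0$
\[
\frac{S_n^{(\nu)}(z)}{L_n^{(\nu)}(z)}\uto\prod_{j\in E}R(z,c_j)^{I_j},\qquad K\subset\Cb\setminus S_\mu .
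\]
Here $I_j=\rank\Gamma_j$ if $c_j\notin S_\mu$, and $I_j=\rank\tilde\Gamma_j-1$ if $c_j\in S_\mu\setminus[-1,1]$.
\end{theorem}

\begin{proof}
Let $\mu_0$ be $\mu$ with its masses at $c_1,\dots,c_m$ removed. By Lemma \ref{l5}, $\mu_0\in\M(0,1)$. For $j\in E$ we have $c_j\notin S_{\mu_0}$, because the points of $S_\mu\setminus[-1,1]$ are isolated. Both $\langle h,g\rangle$ and $\int hg\,d\mu$ have the form \eqref{ip} over $\mu_0$, with matrices $\tilde\Gamma_j$ and $\operatorname{diag}(\mu(\{c_j\}),0,\dots,0)$ respectively. The range condition gives $U_0=\overline{V_0}$ for the first, and this is obvious for the second. Apply Theorem \ref{t1} to both and divide.
\end{proof}

The range condition holds whenever $\Gamma_j$ is Hermitian, or diagonal with complex entries. It also holds for the Pad\'e denominators of $\int(z-x)^{-1}d\mu(x)$ plus a rational function vanishing at infinity. Indeed, the matrix of a pole of order $k\ge2$ is then an invertible anti-triangular $k\times k$ block bordered by zeros \cite[(4.3)]{LMV}, and it remains so when $\gamma_{0,0}^j$ is changed. A simple pole gives a diagonal matrix. In all these cases there is no restriction on the position of the points.

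Neither the range condition nor the separation hypothesis can be omitted.

\begin{example}
Let $d\mu=dx/(\pi\sqrt{1-x^2})$ and $B(h,g)=h(0)g'(0)$, which is a regular inner product. By parity, $l_k(0)l_k'(0)=0$ for all $k$. So \eqref{sys} gives $\tau_nS_n=l_n-l_n'(0)\sum_{k<n}l_k(0)l_k$. For odd $n$, the Christoffel--Darboux formula shows that the sum is a multiple of $l_n(z)/z$, and its value at $0$ is $\sum_{k<n}l_k(0)^2=n$. Hence $S_n(z)=(1-n/z)L_n(z)$ for odd $n$.
\end{example}

\begin{example}
Take the same $\mu$, a point $c>1$, and $B(h,g)=(h(c)+h(-c))(g(c)+g(-c))$. For odd $n$ we have $S_n=L_n$. For even $n$, the polynomial $S_n$ is orthogonal with respect to $\mu+2\delta_c+2\delta_{-c}$, so $S_n/L_n\to R(z,c)R(z,-c)$ along the even indices. Thus $S_n/L_n$ has no limit.
\end{example}

\section{Relative asymptotics for arbitrary positive measures}

In this section $\mu$ is any finite positive measure with infinite compact support $S_\mu\subset\C$, and $S_n$ is defined by the sesquilinear form
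\begin{equation}\label{ses}
\langle h,g\rangle=\int\overline hg\,d\mu+\sum_{j=1}^m\sum_{i,k=0}^N\gamma^j_{i,k}\,\overline{h^{(i)}(c_j)}\,g^{(k)}(c_j).
\end{equation}
When $S_\mu$ and the $c_j$ are real, this gives the same $S_n$ as \eqref{ip}.

For a positive measure $\sigma$ with infinite compact support, let $D_n(\sigma)$ be the Gram determinant of $1,\dots,x^{n-1}$ in $L^2(\sigma)$. Let $K_n(z;\sigma)$ be the maximum of $|p(z)|^2/\|p\|_\sigma^2$ over the nonzero $p\in\Pol_{n-1}$. For $t=(t_1,\dots,t_n)$, write $\mathcal V(t)$ for the Vandermonde determinant and $\pi(z)=\prod_a(z-t_a)$. The probability measure
\[
\frac{|\mathcal V(t)|^2}{n!\,D_n(\sigma)}\,d\sigma(t_1)\cdots d\sigma(t_n)
\]
is the $n$-point orthogonal polynomial ensemble of $\sigma$. It is a determinantal process whose kernel is that of the orthogonal projection $P$ of $L^2(\sigma)$ onto $\Pol_{n-1}$; see \cite{K}. We denote its expectation by $\Ex$. The next lemma collects facts of a standard kind; compare \cite{SS} for (b) and \cite{BD} for (c).

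\begin{lemma}\label{l6}
Let $Q_n$ be the monic orthogonal polynomial of $\sigma$.

{\rm(a)} $D_n(|x-z|^2\sigma)=D_{n+1}(\sigma)K_{n+1}(z;\sigma)$ for all $z\in\C$.

{\rm(b)} $\Ex\,\pi(z)=Q_n(z)$. If $\delta=\dist(z,\Co(S_\sigma))>0$ and $M=\max_{x\in S_\sigma}|x-z|$, then $Q_n(z)\neq0$ and $\Ex|\pi(z)|^2\le(1+M^2/\delta^2)|Q_n(z)|^2$.

{\rm(c)} If $c\notin S_\sigma$ and $\theta=\pi'(c)/\pi(c)$, then
\[
\Ex\,\theta=\int\frac{K_n(x;\sigma)}{c-x}\,d\sigma(x),\qquad \Ex|\theta-\Ex\,\theta|^2\le\dist(c,S_\sigma)^{-2}.
\]
\end{lemma}

\begin{proof}
(a) Compute $D_{n+1}(\sigma)$ in the basis $1,(x-z),\dots,(x-z)x^{n-1}$. The squared distance from $1$ to the span of the other elements is $1/K_{n+1}(z;\sigma)$.

(b) The first formula is Heine's. By (a),
\[
\Ex|\pi(z)|^2=\frac{D_n(|x-z|^2\sigma)}{D_n(\sigma)}=\|Q_n\|^2K_{n+1}(z;\sigma)=|Q_n(z)|^2+\|Q_n\|^2K_n(z;\sigma).
\]
For $p\in\Pol_{n-1}$, write $Q_n(z)p-p(z)Q_n=(x-z)r$ with $r\in\Pol_{n-1}$. Multiplying by $\overline r$ and integrating, we obtain
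\[
\delta\|r\|^2\le\Big|\int(x-z)|r|^2d\sigma\Big|\le|Q_n(z)|\,\|p\|\,\|r\|.
\]
Since $p\perp Q_n$, it follows that $|p(z)|\,\|Q_n\|\le\|(x-z)r\|\le(M/\delta)|Q_n(z)|\,\|p\|$. This proves (b).

(c) We have $\theta=\sum_af(t_a)$ with $f(x)=1/(c-x)$. For a determinantal process given by the projection $P$, the mean of this sum is $\operatorname{tr}(fP)$. Its variance is $\|fP\|_{HS}^2-\|PfP\|_{HS}^2=\|(1-P)fP\|^2_{HS}$. The operator $(1-P)fP$ annihilates every $p\in\Pol_{n-1}$ with $p(c)=0$. So it has rank at most one, and its Hilbert--Schmidt norm is at most $\sup_{S_\sigma}|f|$.
\end{proof}

We assume that each $c_j$ lies in the unbounded component of $\C\setminus S_\mu$ and that
\begin{equation}\label{crit}
\liminf_{n\to\infty}\frac1n\Big|\int\frac{K_n(x;\mu)}{c_j-x}\,d\mu(x)\Big|>0 .
\end{equation}
\emph{Both conditions hold automatically when $c_j\notin\Co(S_\mu)$.} Indeed, $K_n\,d\mu/n$ is a probability measure, and $1/(c_j-x)$ then stays in a closed half-plane that does not contain $0$.

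\begin{theorem}\label{t4}
Under these assumptions, let the matrices $\Gamma_j$ in \eqref{ses} be arbitrary. Put $I_j=\rank\Gamma_j$, $I=\sum I_j$ and $\omega(z)=\prod(z-c_j)^{I_j}$, and let $Q_n$ be the monic orthogonal polynomials of $|\omega|^2d\mu$. Then $\deg S_n=n$ for large $n$, and
\begin{equation}\label{univ}
\frac{S_n(z)}{Q_{n-I}(z)}=\omega(z)+O(1/n)
\end{equation}
uniformly on compact subsets of $\C\setminus\Co(S_\mu)$.

Each $c_j\notin\Co(S_\mu)$ attracts exactly $I_j$ zeros of $S_n$, and the other zeros accumulate on $\Co(S_\mu)$. The zeros attracted by such a $c_j$ can be numbered so that
\[
\frac{Q_{n-I}'(c_j)}{Q_{n-I}(c_j)}\,(z_{n,r}-c_j)\to t_r,
\]
where the $t_r$ are the zeros of $P_{V_j}$ and $V_j$ is the row space of $\Gamma_j$. If $\lambda(V_j)>0$ for one of these points, then $O(1/n)$ in \eqref{univ} cannot be replaced by $o(1/n)$.
\end{theorem}

\begin{proof}
Write the discrete part of \eqref{ses} as $\sum_{r=1}^I\overline{u_r(h)}v_r(g)$, where $u_r$ and $v_r$ belong to $\J(c_{j(r)})$. Those with $j(r)=j$ form bases of $I_j$-dimensional spaces $U_j$ and $V_j$. Let $f$ stand for one of the polynomials $1$ and $z-x$ in the variable $x$, with $z$ in a fixed bounded set, and put
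\[
\Delta_n(f)=\det\big(\langle x^i,fx^k\rangle\big)_{i,k=0}^{n-1}.
\]
By column operations, $\Delta_n(z-x)$ is the determinant of the matrix $(\langle x^i,x^k\rangle)_{i<n,\,k\le n}$ bordered by the last row $(z^k)_{k\le n}$. So if $\Delta_n(1)\neq0$, then $\deg S_n=n$ and $S_n(z)=\Delta_n(z-x)/\Delta_n(1)$.

For $A\subset\{1,\dots,I\}$ and a polynomial $g$, set
\[
W_A^v(g)=\det\big(v_r(x^sg)\big)_{r\in A,\ 0\le s<|A|},
\]
and define $W_A^u$ likewise. We may regard $\langle h,g\rangle$ as an integral over the disjoint union of $S_\mu$ and $\{1,\dots,I\}$, where $h$ and $g$ take the values $u_r(h)$ and $v_r(g)$ at $r$. Andr\'eief's identity then writes $\Delta_n(f)$ as $1/n!$ times the $n$-fold integral of a product of two determinants.

Group the configurations according to the set $A$ of discrete points that occur, and let $t\in S_\mu^{n-|A|}$ denote the other points. In the basis $1,\dots,x^{n-|A|-1},\pi,\dots,x^{|A|-1}\pi$ of $\Pol_{n-1}$, both determinants are block triangular. This gives $\Delta_n(f)=\sum_AT_A(f)$, where
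\begin{equation}\label{TA}
T_A(f)=\frac1{(n-|A|)!}\int|\mathcal V(t)|^2\,\overline{W_A^u(\pi)}\,W_A^v(f\pi)\prod_af(t_a)\,d\mu^{n-|A|}(t).
\end{equation}
On small disks around the $c_j$ we have $|\pi'/\pi|\le Cn$ for all $t$. So \eqref{leib} applies to $\pi$, uniformly in $t$.

Let $\Ex$ refer to the $(n-I)$-point ensemble of $|\omega|^2\mu$, and put
\[
Z=D_{n-I}(|\omega|^2\mu),\qquad H(f)=\Big(\Ex\prod_a|f(t_a)|^2\Big)^{1/2}.
\]
Thus $H(1)=1$ and $H(z-x)^2=\Ex|\pi(z)|^2$.

We first show that the proper subsets $A$ are negligible. Put $\omega_A=\prod_{r\in A}(x-c_{j(r)})$ and $Z_A(f)=D_{n-|A|}(|f\omega_A|^2\mu)$. By \eqref{leib}, both $|W_A^u(\pi)|$ and $|W_A^v(f\pi)|$ are at most $Cn^C\prod_a|\omega_A(t_a)|$. The Cauchy--Schwarz inequality gives
\[
|T_A(f)|\le Cn^C\big(Z_A(1)Z_A(f)\big)^{1/2}.
\]
For $r\notin A$, Lemma \ref{l6}(a) and the inequality $|f\omega_A|^2\mu\le C\mu$ show that
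\[
\frac{Z_{A\cup\{r\}}(f)}{Z_A(f)}=K_{n-|A|}\big(c_{j(r)};|f\omega_A|^2\mu\big)\ge\frac1C\,K_{n-I}(c_{j(r)};\mu)\ge\frac{q^{-n}}C .
\]
For the last step, use the powers of a polynomial $g$ with $|g(c_{j(r)})|>\max_{S_\mu}|g|$, which exists by Runge's theorem. Adding the missing indices one at a time, we obtain
\begin{equation}\label{small}
T_A(f)=O(q^n)\,Z\,H(f),\qquad A\ne\{1,\dots,I\}.
\end{equation}

Now let $A=\{1,\dots,I\}$ and drop it from the notation. A change of basis in $V_j$ multiplies $W^v$ by a nonzero constant, so we may use the bases in \eqref{leib}. Put $\theta_j=\pi'(c_j)/\pi(c_j)$. Insert \eqref{leib} in $W^v(f\pi)$ and expand by the Cauchy--Binet formula. A term of the expansion corresponds to a choice, for each $j$, of a set $Y_j$ of $I_j$ values of the index $i$.

Apart from the factor $\pi(c_j)^{I_j}$, the minor belonging to $Y_j$ is $O(n^{\sum d_r-\sum_{i\in Y_j}i})$. This is $O(n^{\lambda(V_j)-1})$ unless $Y_j=\{0,\dots,I_j-1\}$. For that set the minor equals
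\[
\det\big((d_r)_i/d_r!\big)\,\theta_j^{\lambda(V_j)}+O(n^{\lambda(V_j)-1}),
\]
and the constant determinant is not zero. The accompanying factor $\det((fx^s)^{[i]}(c_j))$ is always bounded. When $Y_j=\{0,\dots,I_j-1\}$ for all $j$, it equals $\prod_jf(c_j)^{I_j}$ times a nonzero confluent Vandermonde determinant.

The same computation applies to $W^u(\pi)$. Hence, uniformly in $t$ and $z$,
\begin{equation}\label{WW}
\overline{W^u(\pi)}\,W^v(f\pi)=\beta n^\Lambda\prod_a|\omega(t_a)|^2\Big(\Phi\prod_jf(c_j)^{I_j}+O(1/n)\Big),
\end{equation}
where $\beta\ne0$ is a constant, $\Lambda=\sum_j(\lambda(U_j)+\lambda(V_j))\ge0$, and
\[
\Phi=\prod_j(\overline{\theta_j}/n)^{\lambda(U_j)}(\theta_j/n)^{\lambda(V_j)} .
\]

Let $\Phi_n$ be the number obtained from $\Phi$ on replacing each $\theta_j$ by $\Ex\,\theta_j$. The variables $\theta_j/n$ are bounded, so Lemma \ref{l6}(c) gives $\Ex|\Phi-\Phi_n|^2=O(n^{-2})$. Moreover, $\Ex\,\theta_j$ is the trace of the compression of $1/(c_j-x)$ to the subspace $\omega\Pol_{n-I-1}$ of $L^2(\mu)$. This subspace has codimension $I$ in $\Pol_{n-1}$. So $\Ex\,\theta_j$ differs by $O(1)$ from the integral in \eqref{crit}, and $|\Phi_n|\ge1/C$ for large $n$.

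From \eqref{TA}, \eqref{small}, \eqref{WW}, the Cauchy--Schwarz inequality and Heine's formula we conclude that
\begin{align*}
\Delta_n(1)&=\beta n^\Lambda Z\big(\Phi_n+O(1/n)\big),\\
\Delta_n(z-x)&=\beta n^\Lambda Z\big(\Phi_n\,\omega(z)Q_{n-I}(z)+O(1/n)H(z-x)\big).
\end{align*}
In particular $\Delta_n(1)\ne0$ for large $n$. By Lemma \ref{l6}(b), $H(z-x)\le C|Q_{n-I}(z)|$ on compact subsets of $\C\setminus\Co(S_\mu)$, and \eqref{univ} follows. By the maximum principle, $S_n/(\omega Q_{n-I})\to1$ uniformly near infinity as well. Hurwitz' theorem now gives the count of the zeros.

It remains to locate the zeros near a point $c_j\notin\Co(S_\mu)$ with $I_j\geq1$. The zeros of $Q_{n-I}$ lie in $\Co(S_\mu)$, so $\psi_n=Q_{n-I}$ is admissible at $c_j$. The polynomial $\pi(z)W^v((z-x)\pi)$ is the determinant of $(v_r(x^s\pi))_{1\le r\le I,\ 0\le s\le I}$ bordered by the row $(z^s\pi(z))$. As a function of $z$, it is therefore annihilated by every $v_r$. So is the term \eqref{TA} with $A=\{1,\dots,I\}$ and $f=z-x$.

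By \eqref{small}, the other terms, divided by $\Delta_n(1)$, add up to $Q_{n-I}$ times a holomorphic function that is $O(q^n)$ near $c_j$. With \eqref{der} this gives $v(S_n)=O(q^n)Q_{n-I}(c_j)$ for $v\in V_j$. Hence Lemma \ref{l2} applies to $F_n=S_n/Q_{n-I}$ and $F=\omega$, and it gives the limits of the zeros.

Finally, compare the coefficients of $t^{I_j-1}$ in \eqref{scal}. If $\lambda(V_j)>0$, then $F_n^{[I_j-1]}(c_j)$ is of exact order $1/n$, whereas $\omega^{[I_j-1]}(c_j)=0$. So $F_n-\omega$ is not $o(1/n)$ on a small circle around $c_j$.
\end{proof}

The polynomial $\omega Q_{n-I}$ depends on the matrices only through their ranks. Thus any outer asymptotic formula known for polynomial modifications of $\mu$, on intervals, curves or plane domains, carries over to \eqref{ses} with arbitrary matrices. Inside the convex hull, condition \eqref{crit} cannot be omitted.

\begin{example}
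Let $\mu$ be the even measure on the real line whose image under $y=x^2$ is the Chebyshev measure $\sigma$ of $[1,3]$, and take the discrete part $\overline{h'(0)}g'(0)$. The integral in \eqref{crit} vanishes by symmetry. Let $\tilde L_k$ and $\tilde Q_k$ be the monic orthogonal polynomials of $\sigma$ and $y^2\sigma$. Then $S_{2k}(z)=\tilde L_k(z^2)$ and $zQ_{2k-1}(z)=z^2\tilde Q_{k-1}(z^2)$. Theorems \ref{t2} and \ref{t4}, applied to $\sigma+\delta_0$ after a translation, give $y\tilde Q_{k-1}(y)/\tilde L_k(y)\to R(y-2,-2)$. This limit is not identically $1$, so \eqref{univ} fails.
\end{example}

The three examples show that the remaining hypotheses cannot simply be deleted. We do not claim that they are necessary in each individual case. In particular, we have not characterized the matrices at a point of $[-1,1]$ for which the conclusion of Theorem \ref{t3} holds for every measure in $\M(0,1)$.

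\end{document}
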